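\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\spec{\operatorname{spec}}
\def\la{\langle}
\def\ra{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Time-adiabatic theory beyond the weakly nonlinear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear Schr\"odinger equations with adiabatic parameter $\e$ and coupling constant $g$, near the bound state that bifurcates from an arbitrary simple eigenvalue. For excited states, an adiabatic theorem was known for $g=O(\e)$ and well-prepared data. We remove the preparation. We also extend the theorem to $g=O(\sqrt\e)$ under a transversality condition, and to small $\e$-independent $g$ in the absence of resonances. For the Gross--Pitaevskii equation we show that the exponent $1/2$ is optimal: when Fermi's golden rule applies to the first excited state, adiabaticity is lost at couplings of order $\sqrt{\e\log(1/\e)}$.
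\end{abstract}

\maketitle

\section{Introduction}

A quantum system that starts in an isolated eigenstate follows this eigenstate when its Hamiltonian is changed slowly. This is the time-adiabatic theorem of Born and Fock \cite{BF} and Kato \cite{Ka1}. If $0<\e\ll1$ is the rate of change and $t$ is the slow time, the theorem concerns the equation $i\e\partial_t\psi=H(t)\psi$. We take
\[
H(t)=-\tfrac12\Delta+V(t,x),\qquad x\in\R^d,\quad t\in J=[0,T].
\]
Negative times are covered by complex conjugation.

For a Bose--Einstein condensate in a slowly tuned potential, the mean-field interaction leads instead to the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\e\partial_t\psi=H(t)\psi+g|\psi|^{2\sigma}\psi,\qquad \psi_{\mid t=0}=\psi_{\rm in},
\end{equation}
with $\sigma\in\N$ and $g\in\R$. The case $\sigma=1$ is the Gross--Pitaevskii equation. We ask how large $g$ can be, in terms of $\e$, before a normalized solution ceases to follow a given state. The following hypothesis is in force throughout.

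\begin{hyp}\label{ass}
The potential is real and $V\in C^2(J;\mathcal S(\R^d))$. There are $\delta>0$ and a continuous family of simple eigenvalues $E(t)$ of $H(t)$ whose distance to the rest of $\spec H(t)$ is at least $\delta$.
\end{hyp}

Let $\chi(t)$ be a real normalized eigenfunction, continuous in $t$. With this choice the Berry phase vanishes. For small $g$, the pair $(\chi,E)$ continues to a real nonlinear bound state $(\Phi,E_g)$, see Lemma \ref{lem:bound}:
\begin{equation}\label{stat}
H(t)\Phi+g\Phi^{2\sigma+1}=E_g(t)\Phi,\qquad \|\Phi(t)\|_{L^2}=1.
\end{equation}

Sparber \cite{Sp} proved an adiabatic theorem for any such eigenvalue when $g=\lambda\e$. His initial data must agree with a super-adiabatic expansion up to $O(\e^{k+1})$ in $H^k$, $k>d/2$. He left open the regime $g=\lambda\e^\alpha$ with $0\le\alpha<1$. Later results for \eqref{nls} reach $\alpha=0$, but only for ground states, with $d=3$ and $\sigma=1$. Gang and Grech \cite{GG} treat small $g$ when $H(t)$ has a single eigenvalue and no zero resonance. Bachmann and Schraven \cite{BS} treat all $g>0$ in a confining potential, by an energy argument which requires that there be no spectrum below the state. Excited states are allowed by Fermanian Kammerer and Joye \cite{FJ}. There, however, the spectrum is discrete and the nonlinearity depends on finitely many coordinates of $\psi$, which excludes \eqref{nls}.

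For an excited state the answer depends on the finite set
\[
\mathcal R(t)=\{2E(t)-E'\,:\,E'\in\spec H(t),\ E'<E(t)\}.
\]
If two particles leave the level $E$ and one drops to $E'$, the other receives the energy $2E-E'$. Two definitions describe how this energy can meet the spectrum. Put $w=\la x\ra^{-2}$.

A real number $\rho$ is \emph{regular} for $H(t)$ if $\|w(H(t)-z)^{-1}w\|_{L^2\to L^2}$ is bounded for non-real $z$ near $\rho$. Points of the resolvent set are regular. So is every $\rho>0$: there are no positive eigenvalues, and $w(H(t)-z)^{-1}w$ extends norm-continuously to $(0,\infty)$ from either half-plane \cite{Ag,RS}. For $d=3$, zero is regular unless it is an eigenvalue or a resonance \cite{JK}.

A point $\rho=2E-E'\in\mathcal R(t)$ is a \emph{transversal crossing} if $E'$ is simple, $\rho$ equals a simple eigenvalue $E''<0$, and the corresponding eigenvalue branches satisfy $\frac{d}{dt}(E'+E''-2E)\neq0$ at time $t$.

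We distinguish three cases and attach a number $\Lambda$ to each.
\begin{itemize}
\item[(A)] No further hypothesis is made, and $\Lambda=|g|/\e$.
\item[(B)] For all $t\in J$, each point of $\mathcal R(t)$ is regular or a transversal crossing, and $\Lambda=g^2/\e$.
\item[(C)] For all $t\in J$ we have $\mathcal R(t)\cap\spec H(t)=\emptyset$, and $\Lambda=0$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d,\sigma,k\in\N$ with $k>d/2$, and let Assumption \ref{ass} hold. In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)} there are $g_0>0$ and $C\ge1$ with the following property. Let $0<\e\le1$, $|g|\le g_0$ and $\|\psi_{\rm in}\|_{L^2}=1$, and suppose that
\[
\varrho:=\e+\|\psi_{\rm in}-\Phi(0)\|_{H^k}\quad\text{satisfies}\quad C\varrho\, e^{C\Lambda}\le\min(1,\e/|g|).
\]
Then \eqref{nls} has a unique solution $\psi\in C(J;H^k)$, and
\[
\sup_{t\in J}\Big\|\psi(t)-e^{-\frac i\e\int_0^tE_g(s)\,ds}\,\Phi(t)\Big\|_{H^k}\le C\varrho\, e^{C\Lambda}.
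\]
\end{theorem}

For power-law couplings this gives:

\begin{corollary}\label{cor}
Let $g=\lambda\e^\alpha$ with $\lambda\in\R$, where $\alpha\ge1$ in case {\rm(A)}, $\alpha\ge\frac12$ in case {\rm(B)}, and $\alpha>0$ in case {\rm(C)}. Fix $C_0>0$ and let $\e$ be sufficiently small.

{\rm(i)} If $\|\psi_{\rm in}\|_{L^2}=1$ and $\|\psi_{\rm in}-\Phi(0)\|_{H^k}\le C_0\e$, the error in Theorem \ref{thm:main} is $O(\e)$. In case {\rm(C)} this also holds for $\alpha=0$, if $|\lambda|$ is small depending on $C_0$.

{\rm(ii)} If in addition $\frac12<\alpha\le1$, then all data with $\|\psi_{\rm in}-\chi(0)\|_{H^k}\le C_0\e^\alpha$ satisfy
\[
\sup_{t\in J}\|\psi(t)-e^{-i\varphi(t)}\chi(t)\|_{H^k}\le C\e^{2\alpha-1},\quad
\varphi(t)=\frac1\e\int_0^t\big(E+g\|\chi\|_{L^{2\sigma+2}}^{2\sigma+2}\big)ds .
\]
\end{corollary}

Part (ii) with $\alpha=1$ is the conclusion of \cite[Theorem 1.1]{Sp}, now without preparation of the data and in $H^k$ instead of $L^2$. (That theorem is stated for $V$ of class $C^1$ in time, but the expansion in its proof uses more than $k$ time derivatives. We use two.) Ground states always belong to case (C). Hence, for Schwartz potentials, part (i) gives the estimate of \cite{GG} for all $d$ and $\sigma$, with no restriction on the other eigenvalues or on the threshold.

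Our second result shows that case (B) cannot be improved.

\begin{theorem}\label{thm:break}
Let $d=3$, $\sigma=1$, and let Assumption \ref{ass} hold. Suppose that the only eigenvalue below $E(t)$ is the ground state energy $E_0(t)$, with real normalized eigenfunction $\chi_0(t)$. Assume that at $t=0$ we have $\rho:=2E-E_0>0$ and
\begin{equation}\label{fgr}
\Gamma:=\im\la\chi_0\chi^2,(H-\rho-i0)^{-1}\chi_0\chi^2\ra>0,\qquad \la\chi_0,(\partial_tV)\chi\ra\ne0 .
\end{equation}
Then there are $\e_*,g_*,c_*,C_*>0$ such that, whenever $0<\e\le\e_*$, $0<|g|\le g_*$ and
\[
T_*:=C_*\,\frac{\e\log(1/\e)}{g^2}\le c_*,
\]
the solution with $\psi_{\rm in}=\Phi(0)$ satisfies $|\la\chi_0(t),\psi(t)\ra|\ge c_*$ for some $t\in[0,T_*]$.
\end{theorem}

Thus a fixed fraction of the mass falls into the ground state, although the gap stays open and the coupling may tend to zero. Potentials satisfying these hypotheses are constructed in Section \ref{sec:ex}. For such potentials case (B) holds on a short interval $J$. There, for the datum $\Phi(0)$ and suitable $c,C>0$, the two theorems show that
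\begin{align*}
&\text{the error is $O(\e^{3/4})$} &&\text{if } g^2\le c\,\e\log(1/\e),\\
&\text{the error is of order one} &&\text{if } C\e\log(1/\e)\le g^2\le g_*^2 .
\end{align*}

The difficulty in Theorem \ref{thm:main} is that the energy of the linearized equation is indefinite. We replace it by an almost conserved quadratic form, built from a rational function of the linearized operator, which is positive except at energies close to $\mathcal R(t)$. This device comes from the theory of definitizable operators \cite{La}. The remaining energies are controlled by Kato smoothing \cite{Ka2}, or by a two-level computation at a crossing (see \cite{An} for the physics of such crossings). Condition (C) is the analogue of the spectral condition in \cite{FJ}. The integration by parts that determines the phase also appears in \cite{BS}.

For time-independent $V$, the instability behind Theorem \ref{thm:break} and the condition $\Gamma>0$ are known from the work of Tsai and Yau \cite{TY1,TY2}; see also \cite{CPV,SW}. Here the perturbation is produced by the driving itself, and it has to be followed while the resonant energy moves.

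Section \ref{sec:constr} constructs the approximate solution, and Section \ref{sec:lin} estimates the linearized evolution. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:stab}, and Theorem \ref{thm:break} in Section \ref{sec:break}. Section \ref{sec:ex} contains the example and some remarks.

\section{Construction of the approximate solution}\label{sec:constr}

We write $\|\cdot\|$ for the $L^2$ norm and the associated operator norm. The inner product is antilinear in its first argument, and a dot denotes $\partial_t$. Constants do not depend on $\e$, $g$ or $t$, and $g_0$ will be decreased finitely many times. Let $\mathcal Y^s=wH^s$.

\begin{lemma}\label{lem:bound}
For $|g|\le g_0$ there is a real solution $(\Phi,E_g)$ of \eqref{stat} that equals $(\chi,E)$ at $g=0$ and is $C^2$ in $(t,g)$ with values in $\mathcal Y^s\times\R$, for every $s$. Moreover,
\begin{equation}\label{Eg}
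E_g=E+g\|\chi\|_{L^{2\sigma+2}}^{2\sigma+2}+O(g^2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s>d/2$ and view \eqref{stat} as an equation for a map from $\mathcal Y^{s+2}\times\R$ to $\mathcal Y^s\times\R$, on real functions. At $g=0$ its derivative is
\[
(u,e)\mapsto\big((H-E)u-e\chi,\ 2\la\chi,u\ra\big).
\]
Without weights this is bijective, since $E$ is simple and isolated. It remains so with weights, because $E\le-\delta$, $V$ is a Schwartz function, and $(-\frac12\Delta-E)^{-1}$ maps $\mathcal Y^s$ to $\mathcal Y^{s+2}$. The implicit function theorem and the compactness of $J$ give the branch. Higher values of $s$ follow from $\Phi=-(-\frac12\Delta-E_g)^{-1}(V\Phi+g\Phi^{2\sigma+1})$. Pairing \eqref{stat} with $\chi$ gives \eqref{Eg}.
\end{proof}

Let $P=|\Phi\ra\la\Phi|$, $Q=1-P$ and $\kappa=\delta/2$. Define the real self-adjoint operators
\[
W=\sigma Q\Phi^{2\sigma}Q,\quad K=H+g\Phi^{2\sigma}+gW,\quad A=K-E_g+\kappa P,\quad A_\pm=A\pm gW .
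\]
Then $K\Phi=E_g\Phi$ and $A_\pm\Phi=\kappa\Phi$. At $g=0$ the operators $A$ and $A_\pm$ reduce to
\[
A_0(t)=H(t)-E(t)+\kappa|\chi\ra\la\chi|,
\]
which has no spectrum in $(-\kappa,\kappa)$. Hence $A_\pm$ are invertible for small $g$. The corrector
\[
\gamma=A_-^{-1}\dot\Phi
\]
is real and orthogonal to $\Phi$. It is bounded in $C^1(J;\mathcal Y^s)$ by the argument of Lemma \ref{lem:bound}.

Let $\psi$ be a normalized solution of \eqref{nls}. As long as $\|Q\psi\|\le\frac12$, we can write
\begin{equation}\label{dec}
\psi=e^{-i\theta}U,\qquad U=a\Phi+\eta,\qquad \eta=i\e\gamma+\xi,
\end{equation}
with a real $C^1$ phase $\theta$, with $\eta,\xi\perp\Phi$, and with $a=(1-\|\eta\|^2)^{1/2}$. Define $\mu$ and $G_2$ by
\[
\e\dot\theta=E_g+\mu,\qquad G:=(|U|^{2\sigma}-\Phi^{2\sigma})U=2\sigma\Phi^{2\sigma}\re\eta+G_2 .
\]
Since $1-a=O(\|\eta\|^2)$, the term $G_2$ is at least quadratic in $\eta$.

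\begin{lemma}\label{lem:eq}
We have
\begin{gather}
a\mu=g\re\la\Phi,G\ra-\e\im\la\dot\Phi,\eta\ra,\label{mu}\\
i\e\dot\xi=A\xi+gW\bar\xi+\e R,\qquad \e R=-\mu\xi+gQG_2+\e R_1,\label{xi}
\end{gather}
where $R_1=\e\dot\gamma-i\mu\gamma+i(1-a)\dot\Phi-i\la\dot\Phi,\eta\ra\Phi$. Moreover, for real $\phi$ in a bounded subset of $C^1(J;L^2)$,
\begin{equation}\label{ibp}
\la\phi,\re\xi\ra=-\e\frac d{dt}\la A_+^{-1}\phi,\im\xi\ra+O\big(\e\|\xi\|+\e\|R\|_{H^{-1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nls} and \eqref{stat},
\[
i\e\dot U+\mu U=A_-\eta+gG .
\]
Note that $\la\Phi,\dot\Phi\ra=0$ and $\la\Phi,\dot\eta\ra=-\la\dot\Phi,\eta\ra$. Pairing with $\Phi$ and taking the real part gives \eqref{mu}. Applying $Q$ gives
\[
i\e\dot\eta=A\eta+gW\bar\eta+gQG_2-\mu\eta-i\e a\dot\Phi-i\e\la\dot\Phi,\eta\ra\Phi .
\]
Inserting $\eta=i\e\gamma+\xi$ and using $A_-\gamma=\dot\Phi$ yields \eqref{xi}. For $\xi=u+iv$, that equation reads
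\begin{equation}\label{uv}
\e\dot u=A_-v+\e\im R,\qquad \e\dot v=-A_+u-\e\re R .
\end{equation}
Pair the second equation with $A_+^{-1}\phi$ to obtain \eqref{ibp}.
\end{proof}

\section{A framework for the linearized evolution}\label{sec:lin}

Let $\mathcal U(t,s)$ be the real-linear propagator of
\begin{equation}\label{lin}
i\e\dot\xi=A\xi+gW\bar\xi ,
\end{equation}
with no orthogonality condition imposed on $\xi$. It exists on every Sobolev space, because the right-hand side is a bounded, norm-continuous perturbation of $-\frac12\Delta\xi$. Three lemmas lead to a bound on $\mathcal U$.

\subsection{Almost conserved forms}

Let $p=p_1/p_2$, where $p_1,p_2$ are real polynomials and $p_2>0$ on $[0,\infty)$. Put
\[
N=2(\deg p_1-\deg p_2)+1,\qquad q(\nu)=\nu p(\nu^2),\qquad S=A_-A_+ .
\]
For $\xi=u+iv$ define
\[
\mathcal Q_p(t,\xi)=\la u,A_+p(S)u\ra+\la v,p(S)A_-v\ra .
\]

\begin{lemma}\label{lem:form}
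For $|g|$ small depending on $p$, the form $\mathcal Q_p$ is well defined on $H^N$, and
\begin{equation}\label{Qapp}
|\mathcal Q_p(t,\xi)-\la\xi,q(A_0(t))\xi\ra|\le C|g|\,\|\xi\|_{H^N}^2 .
\end{equation}
If $\xi\in C(H^{N+2})\cap C^1(H^N)$ solves \eqref{uv}, then
\begin{equation}\label{Qdot}
\Big|\frac d{dt}\mathcal Q_p(t,\xi)\Big|\le C\|\xi\|_{H^N}\big(\|\xi\|_{H^N}+\|R\|_{H^N}\big).
\end{equation}
\end{lemma}

\begin{proof}
The operators $A_\pm:H^{s+2}\to H^s$ are $C^1$ in $(t,g)$. By ellipticity, $p_2(A_0^2)$ is an isomorphism from $H^{s+4\deg p_2}$ to $H^s$. So is $p_2(S)$, for small $g$ and $s$ in a bounded range. Hence
\[
B_+=A_+p(S),\qquad B_-=p(S)A_-
\]
are $C^1$ in $(t,g)$ as maps from $H^N$ to $H^{-N}$. Both equal $q(A_0)$ at $g=0$, which gives \eqref{Qapp}.

The identities $A_+S=S^*A_+$ and $SA_-=A_-S^*$ show that $B_\pm$ are symmetric. By \eqref{uv}, the terms of order $1/\e$ in $\frac d{dt}\mathcal Q_p$ are therefore $2/\e$ times
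\[
\la B_+u,A_-v\ra-\la B_-v,A_+u\ra=\la Sp(S)u,v\ra-\la v,p(S)Su\ra=0 .
\]
The other terms contain $\dot B_\pm$ or $R$ and satisfy \eqref{Qdot}.
\end{proof}

\subsection{Regular points}

Fix $t_*\in J$ and put $H_*=H(t_*)$. On a time interval $[s,t]$ we write $\|h\|_*=\|w^{-1}h\|_{L^2([s,t]\times\R^d)}$.

\begin{lemma}\label{lem:smooth}
Let $\rho$ be regular for $H_*$, and let $f\in C_c^\infty(\R)$ be real and supported in a sufficiently small neighborhood of $\rho$. There are $\ell_0,C>0$ with the following property. Suppose that $|g|\le\ell\le\ell_0$, that $[s,t]\subset J\cap[t_*-\ell,t_*+\ell]$, and that $\zeta\in C(L^2)\cap C^1(H^{-2})$ satisfies
\[
f(K)(i\e\dot\zeta-K\zeta-h)=0\quad\text{on }[s,t].
\]
Then, with $b=\|\zeta(s)\|+\int_s^t\|\zeta\|\,dt'$,
\begin{align}
\|f(K(t))\zeta(t)\|&\le C\big(b+\e^{-1/2}\|h\|_*\big),\label{sm1}\\
\Big\|\frac1\e\int_s^te^{it'H_*/\e}f(H_*)h(t')\,dt'\Big\|&\le C\big(\|\zeta(t)\|+b+\ell\,\e^{-1/2}\|h\|_*\big).\label{sm2}
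\end{align}
\end{lemma}

\begin{proof}
The operator $D=K-H_*$ satisfies $\|w^{-1}Dw^{-1}\|\le C\ell$ and $\|\dot D\|\le C$. Commuting weights through the resolvent gives
\[
\|w^j(H_*-z)^{-1}w^{-j}\|\le C|\im z|^{-3}\qquad\text{for bounded $z$ and $j=0,\pm1$}.
\]
By the resolvent identity, the same holds for $K$ with exponent $-4$. The Helffer--Sj\"ostrand formula \cite{Da} now shows that, for any $F\in C_c^\infty(\R)$,
\begin{equation}\label{HS}
\begin{gathered}
\|w^jF(H_*)w^{-j}\|+\|\partial_tF(K)\|\le C,\\
\|w^j(F(K)-F(H_*))w^{-j}\|\le C\ell .
\end{gathered}
\end{equation}

Choose a real $f_1\in C_c^\infty$, equal to $1$ on $\operatorname{supp}f$ and supported in an open interval over which the weighted resolvent of $H_*$ is bounded. For $F=f_1$ and $F=f_1^2$, the norm $\|wF(H_*)(H_*-z)^{-1}w\|$ is bounded over all non-real $z$. This follows from \eqref{HS} when $\re z$ lies in that interval, and from the spectral theorem otherwise. Kato's theorem (\cite{Ka2}, \cite[Theorem XIII.25]{RS}) then gives
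\[
\int_\R\|we^{-i\tau H_*}f_1(H_*)u\|^2d\tau\le C\|u\|^2,
\]
together with the dual estimate. The retarded estimate follows from the same resolvent bound by Plancherel's theorem in time. Put
\[
[u]=\sup_{[s,t]}\|u\|+\e^{-1/2}\|wu\|_{L^2([s,t]\times\R^d)} .
\]
After rescaling time, these three estimates say that the solution of
\[
i\e\dot u=H_*u+f_1(H_*)(h'+\e h''),\qquad u(s)=f_1(H_*)u_s,
\]
satisfies
\begin{equation}\label{kato}
[u]\le C\Big(\|u_s\|+\e^{-1/2}\|h'\|_*+\int_s^t\|h''\|\,dt'\Big).
\end{equation}

Let $y=f(K)\zeta$ and $y_1=f_1(H_*)y$. Then $y_1$ solves this equation with
\[
h'=Dy+f(K)h,\qquad h''=i(\partial_tf(K))\zeta .
\]
Since $y-y_1=(f_1(K)-f_1(H_*))y$, \eqref{HS} gives $[y-y_1]\le C\ell[y]$. Also $\e^{-1/2}\|Dy\|_*\le C\ell[y]$. Hence
\[
[y]\le C\big(b+\e^{-1/2}\|h\|_*\big)+C\ell[y],
\]
and the last term is absorbed for small $\ell_0$. This proves \eqref{sm1}.

For \eqref{sm2}, write $h'=f(H_*)h+\tilde h$. By \eqref{HS} and the bound on $[y]$, we have $\e^{-1/2}\|\tilde h\|_*\le C\ell(b+\e^{-1/2}\|h\|_*)$. In Duhamel's formula for $y_1(t)$, the contribution of $f(H_*)h$ has the norm on the left of \eqref{sm2}. All other contributions are bounded by \eqref{kato}, and $\|y_1(t)\|\le C\|\zeta(t)\|$.
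\end{proof}

\subsection{Transversal crossings}

\begin{lemma}\label{lem:cross}
Suppose that $2E-E'=E''$ is a transversal crossing at $t_*$, and let $\chi'(t),\chi''(t)$ be real normalized eigenfunctions for $E'(t),E''(t)$. There is a neighborhood $J_*$ of $t_*$ with the following property. For each $L\ge1$ there is a function $m\ge0$, with $\int_{J_*}m\le C_L(1+g^2/\e)$, such that solutions of \eqref{lin} satisfy
\[
|\la\chi''(t),\xi(t)\ra|^2\le C(L^{-1}+g^2)\|\xi(t)\|^2+C\|\xi(s)\|^2+\int_s^tm\|\xi\|^2dt'
\]
for $s\le t$ in $J_*$. The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
The vector $\Xi=(\xi,\bar\xi)$ solves $i\e\dot\Xi=\mathcal L\Xi$, where
\[
\mathcal L=\begin{pmatrix}A&gW\\-gW&-A\end{pmatrix}.
\]
With $\Sigma=\operatorname{diag}(1,-1)$, the operator $\Sigma\mathcal L$ is symmetric. At $g=0$ and $t=t_*$, the number $E-E'$ is an isolated double eigenvalue of $\mathcal L$, with eigenvectors $(\chi'',0)$ and $(0,\chi')$. The corresponding Riesz projection is real and $C^2$ for $(t,g)$ near $(t_*,0)$.

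Apply this projection to $(\chi''(t),0)$ and $(0,\chi'(t))$, and orthonormalize with respect to $\la\cdot,\Sigma\,\cdot\ra$. This gives a real $C^2$ basis $e_1,e_2$ of its range, with Gram matrix $\operatorname{diag}(1,-1)$, which reduces to these two vectors at $g=0$. By the symmetry of $\Sigma\mathcal L$,
\[
\mathcal Le_1=\nu_1e_1+\beta e_2,\qquad \mathcal Le_2=-\beta e_1+\nu_2e_2
\]
with real coefficients. In the $C^1$ norm in $t$, we have $\beta=O(g)$ and
\[
\nu:=\nu_1-\nu_2=E'+E''-2E+O(g).
\]
Thus $|\dot\nu|\ge c>0$ on a small interval $J_*$.

The coordinates $x_j=\la e_j,\Sigma\Xi\ra$ satisfy
\[
i\e\dot x_1=\nu_1x_1+\beta x_2+O(\e\|\xi\|),\qquad i\e\dot x_2=\nu_2x_2-\beta x_1+O(\e\|\xi\|).
\]
Consequently, up to errors $O(\|\xi\|^2)$,
\[
\frac d{dt}|x_1|^2=\frac{2\beta}\e\im(\bar x_1x_2),\qquad \frac d{dt}\re(\bar x_1x_2)=-\frac\nu\e\im(\bar x_1x_2).
\]
The case $g=0$ is now immediate. Otherwise set
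\[
\mathcal M=|x_1|^2+\frac{2\beta\nu}{\nu^2+L^2g^2}\re(\bar x_1x_2).
\]
Then $|\mathcal M-|x_1|^2|\le CL^{-1}\|\xi\|^2$, and
\[
\dot{\mathcal M}=\frac{2\beta}{\e}\,\frac{L^2g^2}{\nu^2+L^2g^2}\im(\bar x_1x_2)+O\Big(1+\frac{|g|}{\nu^2+L^2g^2}\Big)\|\xi\|^2 .
\]
Since $|\dot\nu|\ge c$, the integral of $|g|/(\nu^2+L^2g^2)$ over $J_*$ is at most $C/L$. Hence $|\dot{\mathcal M}|\le m\|\xi\|^2$ with $m$ as claimed. It remains to integrate and to use $\la\chi'',\xi\ra=x_1+O(g\|\xi\|)$.
\end{proof}

\subsection{The propagator}

\begin{proposition}\label{prop:lin}
Let $k\in\N$. In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)} and for $|g|\le g_0$, there is a function $m\ge0$ with $\int_Jm\le C(1+\Lambda)$ such that
\[
\|\mathcal U(t,s)\|_{H^k\to H^k}\le C\exp\int_s^tm(t')\,dt',\qquad 0\le s\le t\le T .
\]
If no crossings occur, one can take $m=C(1+\Lambda)$.
\end{proposition}

\begin{proof}
By interpolation it suffices to treat odd $k=2n+1$, and by density we may assume $\xi$ smooth in $x$. By compactness and the composition law for $\mathcal U$, it suffices to work in a neighborhood of a given $t_*\in J$.

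Write $\mathcal R(t_*)=\{\rho_1,\dots,\rho_l\}$, possibly with $l=0$, and let $\omega_j=\rho_j-E(t_*)\ge\delta$. The negative spectrum of $A_0(t_*)$ consists of the points $-\omega_j$. Choose $0<r\le\delta/8$ so small that the intervals $I_j=[\rho_j-3r,\rho_j+3r]$ are disjoint. In case (C) we also require that $I_j$ miss $\spec H_*$. In case (B) we require that $I_j$ lie in the neighborhood of Lemma \ref{lem:smooth} if $\rho_j$ is regular, and that it meet $\spec H_*$ only at $\rho_j$ otherwise. Take $f_j\in C_c^\infty(\R;[0,1])$, supported in the interior of $I_j$ and equal to $1$ on $[\rho_j-2r,\rho_j+2r]$. Set
\[
p(\tau)=(1+\tau)^{n-2l}\prod_{j=1}^l\big(\tau-(\omega_j-r)^2\big)\big(\tau-(\omega_j+r)^2\big),
\]
so that $N=k$ in Lemma \ref{lem:form}.

For $t$ near $t_*$ we have $|E(t)-E(t_*)|\le r/2$, and the negative spectrum of $A_0(t)$ lies within $r/2$ of the points $-\omega_j$. On this set $p(\nu^2)\le-c$, so $q(\nu)\ge c$. The rest of the spectrum lies in $[\kappa,\infty)$. There $q(\nu)\ge c\la\nu\ra^k$, except on the intervals $|\nu-\omega_j|<3r/2$, where $f_j(\nu+E(t))=1$. The spectral theorem, ellipticity and \eqref{Qapp} give, for small $g$,
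\begin{equation}\label{coer}
c\|\xi\|_{H^k}^2\le\mathcal Q_p(t,\xi)+C\sum_{j=1}^l\|f_j(H(t))\xi\|^2 .
\end{equation}
For a solution of \eqref{lin}, \eqref{Qdot} bounds $\mathcal Q_p(t,\xi(t))$ by $C\|\xi(s)\|_{H^k}^2+C\int_s^t\|\xi\|_{H^k}^2$. It remains to estimate the sum.

In case (C), $f_j(H(t))=0$ for $t$ near $t_*$.

In case (A), the self-adjointness of $A$ gives
\[
\|\xi(t)\|^2\le\|\xi(s)\|^2+C\frac{|g|}{\e}\int_s^t\|\xi\|^2dt' .
\]

In case (B), suppose first that $\rho_j$ is regular. Since $f_j(K)P=f_j(E_g)P=0$, Lemma \ref{lem:smooth} applies to $\zeta=e^{-\frac i\e\int E_g}\xi$ with $h=ge^{-\frac i\e\int E_g}W\bar\xi$. Together with $\|f_j(K)-f_j(H)\|\le C|g|$, \eqref{sm1} yields
\[
\|f_j(H(t))\xi(t)\|^2\le Cg^2\|\xi(t)\|^2+C\|\xi(s)\|^2+C\Big(1+\frac{g^2}\e\Big)\int_s^t\|\xi\|^2dt' .
\]
If instead $\rho_j$ is a crossing, then $f_j(H(t))=|\chi''\ra\la\chi''|$ near $t_*$, and we use Lemma \ref{lem:cross}.

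For $L$ large and $g$ small, the terms containing $\|\xi(t)\|^2$ are absorbed by the left side of \eqref{coer}. In all cases we obtain
\[
\|\xi(t)\|_{H^k}^2\le C\|\xi(s)\|_{H^k}^2+\int_s^tm\|\xi\|_{H^k}^2dt',
\]
with $m$ as stated. Gronwall's lemma finishes the proof.
\end{proof}

\section{Nonlinear stability of the approximation}\label{sec:stab}

For $k>d/2$ the space $H^k$ is an algebra. Hence \eqref{nls} has a unique local $H^k$ solution, which conserves the $L^2$ norm and continues as long as its $H^k$ norm is bounded; see \cite[Lemma 4.1]{Sp}. Let $m$ be the function from Proposition \ref{prop:lin}.

\begin{proposition}\label{prop:stab}
There is $c_1>0$ with the following property. If $t_1\in J$ and
\[
\varrho\exp\int_0^{t_1}m\le c_1\min(1,\e/|g|),
\]
then the solution exists on $[0,t_1]$ and has the form \eqref{dec}. On this interval, $X:=\e+\|\xi\|_{H^k}$ satisfies
\[
X(t)\le C\varrho\exp\int_0^tm,\qquad X(t)\le\e/|g|,\qquad\|R(t)\|_{H^k}\le CX(t).
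\]
\end{proposition}

\begin{proof}
Initially $X(0)\le C\varrho$. Choose $c\in(0,1]$ so that $X\le c$ implies $\|\eta\|_{H^k}\le\frac12$. Consider the maximal subinterval of $[0,t_1]$, starting at $0$, on which $X\le c\min(1,\e/|g|)$. On it, Lemma \ref{lem:eq} gives
\[
\|G_2\|_{H^k}\le CX^2,\qquad|\mu|\le C(|g|+\e)X,\qquad\|R_1\|_{H^k}\le CX .
\]
Therefore $\|R\|_{H^k}\le C(X+|g|X^2/\e)\le CX$. By Duhamel's formula and Proposition \ref{prop:lin},
\[
e^{-\int_0^tm}X(t)\le C\varrho+C\int_0^te^{-\int_0^sm}X(s)\,ds .
\]
Gronwall's lemma gives the stated bound on $X$. For $c_1$ small, this bound is at most $\frac c2\min(1,\e/|g|)$. By continuity, the subinterval is all of $[0,t_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the constant in the theorem is large enough, Proposition \ref{prop:stab} applies with $t_1=T$. Thus $\sup_JX\le C\varrho e^{C\Lambda}$, and $\|U-\Phi\|_{H^k}\le CX$.

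To determine the phase, use \eqref{mu}, $\re\eta=\re\xi$ and $|g|X\le\e$. They give
\[
\frac\mu\e=\frac{2\sigma g}\e\la\Phi^{2\sigma+1},\re\xi\ra+O(X).
\]
By \eqref{ibp} it follows that $\e^{-1}\int_0^t\mu\,ds=O(\sup_JX)$. We may take $\theta(0)=O(\varrho)$. Hence $\theta(t)-\e^{-1}\int_0^tE_g\,ds=O(\sup_JX)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), $\Lambda$ is bounded and $\varrho\le(1+C_0)\e$. The hypothesis of Theorem \ref{thm:main} therefore holds once $\e$ and $|g|$ are small.

In (ii), divide $\psi$ by $\|\psi_{\rm in}\|=1+O(\e^\alpha)$. This changes $g$ by $O(\e^{2\alpha})$. Since $\Phi=\chi+O(g)$, we then have $\varrho=O(\e^\alpha)=o(\e/|g|)$, and the theorem applies. By \eqref{Eg}, its phase differs from $\varphi$ by $O(\e^{2\alpha-1})$.
\end{proof}

\section{Breakdown of the approximation}\label{sec:break}

We now assume the hypotheses of Theorem \ref{thm:break}. Shorten $J$ so that $2E-E_0>0$ on $J$. Then case (B) holds, without crossings. Let $H_*$, $W_*$, $A_*$ denote $H$, $W$, $A$ at $t=0$ and $g=0$. When written without an argument, $\chi_0$ and $\omega=E-E_0$ are taken at $t=0$.

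Let $\vartheta\in(0,T]$ be small, and assume
\begin{equation}\label{small}
|g|\le\vartheta^2,\qquad\e\le\vartheta^2g^2 .
\end{equation}
In this section we put $X=\e+\|\xi\|_{H^1}$ and $z=\la\chi_0,\xi\ra$, and
\[
Z(t)=\frac{g^2}\e\int_0^t|z|^2dt',\qquad Y(t)^2=\frac{g^2}\e\int_0^tX^2dt' .
\]
Let $[0,t_\vartheta]$ be the maximal subinterval of $[0,\vartheta]$ on which $X\le\vartheta$. The cubic equation is $H^1$-subcritical, so the solution exists and stays in $H^2$ on this interval \cite{Ca}. There, Lemma \ref{lem:eq} and Sobolev's inequality give
\begin{equation}\label{H1}
\begin{gathered}
\|QG_2\|_{L^{6/5}}\le CX^2,\qquad\|R_1\|_{L^{6/5}}\le CX,\\
|\mu|\le C|g|X,\qquad\e\|R\|_{H^{-1}}\le C(\e X+|g|X^2).
\end{gathered}
\end{equation}
The constants here and in the next two lemmas do not depend on $\vartheta$, once it is small.

\subsection{Energy and radiation}

The first lemma says that the whole perturbation is controlled by its ground state component.

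\begin{lemma}\label{lem:energy}
For $0\le t\le t_\vartheta$ we have
\[
X(t)^2\le C\Big(|z(t)|^2+\e^2+\int_0^tX^2dt'\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_t(u)=\la u,H(t)u\ra+\frac g2\|u\|_{L^4}^4$ and $\mathcal E=\mathcal H_t(\psi)-\mathcal H_t(\Phi)$. Since $\psi$ and $\Phi$ are both normalized, \eqref{stat} gives
\[
\mathcal E=\la\eta,A_-\eta\ra+\frac g2\int(|U|^2-\Phi^2)^2dx .
\]
Now $\|A_--A_*\|\le C\vartheta$, and $A_*\ge\kappa$ on $\chi_0^\perp$. Hence $\mathcal E\ge cX^2-C(|z|^2+\e^2)$.

On the other hand, $\mathcal E(0)=0$. Since $\Phi$ is a critical point of $\mathcal H_t$ on the unit sphere,
\[
\dot{\mathcal E}=\int\dot V(|U|^2-\Phi^2)\,dx=2\la\dot V\Phi,\re\xi\ra+O(X^2).
\]
By \eqref{ibp} and \eqref{H1}, we get $\mathcal E(t)\le C\e X(t)+C\int_0^tX^2$. Combine the two bounds and absorb the term $C\e X(t)$.
\end{proof}

The second lemma says that this component must emit radiation.

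\begin{lemma}\label{lem:rad}
For $0\le t\le t_\vartheta$ we have $Z(t)\le C\big(X(t)^2+\vartheta^2Y(t)^2\big)$.
\end{lemma}

\begin{proof}
For $\nu>0$ let $\Gamma_\nu(u)=\im\la u,(H_*-\nu-i0)^{-1}u\ra$. This nonnegative quadratic form is bounded on $wL^2$ and continuous in $\nu$. It does not change when a multiple of $\chi(0)$ is added to $u$, so $\Gamma_\rho(W_*\chi_0)=\Gamma>0$. Fix $0<r\le\delta/2$ and $f$ as in Lemma \ref{lem:smooth}, with $t_*=0$, such that
\[
f(\nu)=1\quad\text{and}\quad\Gamma_\nu(W_*\chi_0)\ge\Gamma/2\qquad\text{for }|\nu-\rho|\le r .
\]
Set $\zeta=e^{-i\theta}\xi$ and $\zeta_-=e^{-i\theta}\bar\xi$. We estimate
\[
I=\frac g\e\int_0^te^{it'H_*/\e}f(H_*)W_*\zeta_-(t')\,dt'
\]
from above and from below.

\emph{Upper bound.} Since $P\xi=0$, equation \eqref{xi} becomes
\[
i\e\dot\zeta=K\zeta+gW\zeta_-+h_1,\qquad h_1=e^{-i\theta}(gQG_2+\e R_1).
\]
By \eqref{small} and \eqref{H1}, $\|h_1\|_{L^{6/5}}\le C\vartheta|g|X$. Let $u_0$ solve $i\e\dot u_0=-\frac12\Delta u_0+h_1$ with $u_0(0)=0$. The endpoint Strichartz estimate \cite{KT}, after rescaling time, gives on $[0,t]$
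\[
\|u_0\|_{L^\infty L^2}+\e^{-1/2}\|u_0\|_{L^2L^6}\le C\e^{-1/2}\|h_1\|_{L^2L^{6/5}}\le C\vartheta Y .
\]
The function $\zeta-u_0$ satisfies the equation of Lemma \ref{lem:smooth} with
\[
h=gW\zeta_-+(K+\tfrac12\Delta)u_0 .
\]
The operator $w^{-1}(K+\frac12\Delta)$ is bounded from $L^6$ to $L^2$, and $\|w^{-1}(W-W_*)\|\le C\vartheta$. Therefore
\[
\e^{-1/2}\|h\|_*\le CY,\qquad\e^{-1/2}\|h-gW_*\zeta_-\|_*\le C\vartheta Y .
\]
Furthermore, $\|\zeta(0)\|\le C\e\le CX(t)$, and \eqref{small} gives $\int_0^t\|\zeta-u_0\|\le C\vartheta Y$. Apply \eqref{sm2} with $\ell=\vartheta$, and use \eqref{kato} for the difference $h-gW_*\zeta_-$. We obtain
\begin{equation}\label{Iup}
\|I\|\le C\big(X(t)+\vartheta Y(t)\big).
\end{equation}

\emph{Lower bound.} For a function $u$ on $[0,t]$ put $\hat u(\nu)=\e^{-1}\int_0^te^{i\nu t'/\e}u(t')\,dt'$. Then $\int_\R\|\hat u\|^2d\nu=2\pi\e^{-1}\int_0^t\|u\|^2dt'$. Stone's formula gives
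\[
\|I\|^2=\frac{g^2}\pi\int f(\nu)^2\,\Gamma_\nu\big(W_*\hat\zeta_-(\nu)\big)\,d\nu .
\]
Write $\zeta_-=\phi\chi_0+\zeta_\perp$ with $\zeta_\perp\perp\chi_0$, so that $|\phi|=|z|$. Using $\Gamma_\nu(u+u')\ge\frac12\Gamma_\nu(u)-\Gamma_\nu(u')$, we find
\begin{equation}\label{Ilow}
\|I\|^2\ge g^2\int_{|\nu-\rho|\le r}\big(c|\hat\phi|^2-C\|\hat\zeta_\perp\|^2\big)\,d\nu .
\end{equation}
The complex conjugate of \eqref{xi}, together with \eqref{H1}, shows that
\[
i\e\dot\zeta_-=(2E(0)-H_*)\zeta_-+h_2,\qquad\|h_2\|_{H^{-1}}\le C\vartheta X .
\]
Integrating by parts in time, we get
\[
(H_*-E_0(0)+\nu-\rho)\hat\zeta_-(\nu)=\hat h_2(\nu)-i\big[e^{i\nu t'/\e}\zeta_-(t')\big]_{t'=0}^{t'=t} .
\]
On $\chi_0$, the operator on the left is multiplication by $\nu-\rho$. On $\chi_0^\perp$, it has a uniformly bounded inverse from $H^{-1}$ to $L^2$ when $|\nu-\rho|\le r$. The boundary term is $O(X(t))$. Hence
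\[
g^2\int_{|\nu-\rho|>r}|\hat\phi|^2d\nu+g^2\int_{|\nu-\rho|\le r}\|\hat\zeta_\perp\|^2d\nu\le C\big(g^2X(t)^2+\vartheta^2Y(t)^2\big).
\]
Since $g^2\int_\R|\hat\phi|^2d\nu=2\pi Z$, the lemma follows from \eqref{Iup} and \eqref{Ilow}.
\end{proof}

\subsection{Growth of the ground state component}

We still have to show that the driving creates a ground state component, and that this component persists long enough. From now on $s=g^2t/\e$.

\begin{lemma}\label{lem:seed}
There is $c_0>0$ such that the following holds for every $s_0>0$. If $|g|$ and $\e/g^2$ are small depending on $s_0$, then $|z|^2\ge c_0\e^2$ for $0\le s\le s_0$.
\end{lemma}

\begin{proof}
We have $\xi(0)=-i\e\gamma(0)$ and $\gamma(0)=\gamma_*+O(g)$, where $\gamma_*=A_*^{-1}\dot\chi(0)$. Differentiating $H\chi=E\chi$ and using \eqref{fgr} gives
\[
b:=\la\chi_0,\gamma_*\ra=-\omega^{-2}\la\chi_0,\dot V(0)\chi(0)\ra\ne0 .
\]
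Take $p(\tau)=(1+\Theta(\tau-\omega^2)^2)^{-1}$ with $\Theta>0$. Then $q(-\omega)=-\omega$ and $q\ge0$ on $[0,\infty)$, so
\[
\la\xi,q(A_*)\xi\ra\ge-\omega|z|^2 .
\]
The number $\omega$ is not an eigenvalue of $A_*$, because $\rho>0$ and $\omega>\kappa$. By dominated convergence, $\la\gamma_*,q(A_*)\gamma_*\ra\to-\omega b^2$ as $\Theta\to\infty$. Fix $\Theta$ so that this quantity is at most $-\omega b^2/2$.

Apply Proposition \ref{prop:stab} with $k=2$, $\varrho=\e$, $m=C(1+g^2/\e)$ and $t_1=s_0\e/g^2$. It gives $\|\xi\|+\|R\|\le C_{s_0}\e$ on $[0,t_1]$. We now use Lemma \ref{lem:form}, with $N=-3$, and the bound $\|q(A_0(t))-q(A_*)\|\le Ct$. They yield
\[
-\omega|z(t)|^2\le\la\xi(t),q(A_*)\xi(t)\ra\le-\tfrac12\omega b^2\e^2+C_{s_0}\big(|g|+\e/g^2\big)\e^2 .
\]
The lemma follows with $c_0=b^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
Integrating Lemma \ref{lem:energy} over $[0,t]$, with $t\le\vartheta$ small, gives $Y^2\le C(Z+\e^2s)$. By \eqref{small} we also have $\int_0^tX^2\le\vartheta^2Y^2$. Insert these bounds and Lemma \ref{lem:energy} into Lemma \ref{lem:rad}, and absorb the term $C\vartheta^2Z$. Since $dZ/ds=|z|^2$, we obtain
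\begin{equation}\label{ode}
Z\le C_1\Big(\frac{dZ}{ds}+\e^2+\vartheta^2\e^2s\Big)\qquad\text{for }t\le t_\vartheta,
\end{equation}
with $C_1\ge1$ independent of $\vartheta$.

Fix $\vartheta$ so small that $C_1\vartheta^2\le\min(1,c_0/2)$, and small enough for the last paragraph below. Put $s_0=(4C_1+2)/c_0$ and $C_*=3C_1$, and require $c_*\le\vartheta$. The condition $T_*\le c_*$ implies $\e/g^2\le1/\log(1/\e)$. Thus \eqref{small} and Lemma \ref{lem:seed} hold if $\e_*$ and $g_*$ are small, and we may assume $s_0\le C_*\log(1/\e)$.

Suppose that $X<\vartheta$ on $[0,T_*]$. By \eqref{ode}, the function
\[
\widetilde Z=Z-C_1\e^2(1+\vartheta^2s+C_1\vartheta^2)
\]
satisfies $d\widetilde Z/ds\ge\widetilde Z/C_1$. At $s=s_0$, Lemma \ref{lem:seed} gives
\[
\widetilde Z\ge\e^2(c_0s_0/2-2C_1)=\e^2 .
\]
At $t=T_*$ we have $s=3C_1\log(1/\e)$, and therefore $Z\ge e^{-s_0/C_1}\e^{-1}$. For small $\e$ this contradicts $Z\le s$, which holds because $|z|\le1$.

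Hence there is a first time $t\le T_*$ at which $X(t)=\vartheta$. Lemma \ref{lem:energy} gives $\vartheta^2\le C(|z(t)|^2+\e^2+\vartheta^3)$, so $|z(t)|\ge c\vartheta$. Finally, $\la\chi_0(t),\Phi(t)\ra=O(g)$ and $\|\chi_0(t)-\chi_0\|\le C\vartheta$. Thus
\[
|\la\chi_0(t),\psi(t)\ra|\ge c\vartheta-C\vartheta^2\ge c\vartheta/2 ,
\]
and we take $c_*=\min(1,c/2)\,\vartheta$.
\end{proof}

\section{An example and further remarks}\label{sec:ex}

\subsection{Existence of resonant potentials}

The optimality of the exponent $1/2$ requires at least one potential to which Theorem \ref{thm:break} applies.

\begin{proposition}
There are $T>0$ and $V\in C^\infty([0,T];\mathcal S(\R^3))$ satisfying all hypotheses of Theorem \ref{thm:break}.
\end{proposition}

\begin{proof}
Consider $-\frac12\Delta$ on the unit ball with Dirichlet conditions. Its lowest eigenvalues with angular momentum $0,1,2$ are given by zeros of spherical Bessel functions:
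\[
e_0=4.93\ldots,\qquad e_1=10.09\ldots,\qquad e_2=16.60\ldots
\]
All other eigenvalues exceed $19$, and $15<2e_1-e_0<16<e_2$.

Take nonnegative radial functions $b_1,b_2\in C_c^\infty(\R^3)$. Let $b_1=1$ for $|x|\le1$ and $b_1=0$ for $|x|\ge2$, and let $b_2>0$ exactly on $1<|x|<3$. Set $V_c=Mb_2-cb_1$ for $c\in[15,16]$. We use Dirichlet--Neumann bracketing on the sphere $|x|=2$. The exterior operators are nonnegative. As $M\to\infty$, the interior eigenvalues converge to those of the unit ball minus $c$, by monotone convergence of forms. The convergence is uniform in $c$.

For a fixed large $M$, the operator $-\frac12\Delta+V_c$ therefore has exactly two negative levels. They are $E_0\approx e_0-c$, with radial eigenfunction $\chi_0>0$, and $E\approx e_1-c$, with eigenfunctions $\phi(r)x_j/r$, where $r=|x|$ and $\phi>0$. The function $\rho(c)=2E-E_0$ is positive at $c=15$ and negative at $c=16$. Let $\bar c$ be its first zero.

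Let $u_{c,\nu}$ solve
\[
-\tfrac12u''+(3r^{-2}+V_c)u=\nu u,\qquad u\sim r^3\ \text{ as }r\to0 .
\]
There is no negative eigenvalue with angular momentum $2$, so $u_{c,0}>0$ by Sturm's oscillation theorem. For $\chi=\phi x_1/r$, the component of $\chi_0\chi^2$ with angular momentum $2$ is $\chi_0\phi^2(x_1^2/r^2-\frac13)$. When $\rho(c)>0$, the eigenfunction expansion in this sector shows that its contribution to $\Gamma$ is a positive multiple of the square of
\[
\int_0^\infty u_{c,\rho(c)}(r)\,\chi_0(r)\,\phi(r)^2\,r\,dr .
\]
The other sectors contribute nonnegatively. The functions $u_{c,\nu}$ are continuous in $(c,\nu)$ and uniformly $O(r^3)$ for $0\le\nu\le1$, while $\chi_0\phi^2$ decays exponentially, uniformly in $c$. As $c\uparrow\bar c$, the integral therefore tends to a positive limit. Fix $c<\bar c$ close to $\bar c$. Then $\rho>0$ and $\Gamma>0$.

To remove the degeneracy of $E$, let $V_*=V_c-\beta x_1^2b_1$ with small $\beta>0$. In the basis $\phi x_j/r$ the first-order perturbation is diagonal, and its entry for $j=1$ is strictly the lowest. Hence the second eigenvalue becomes simple, and its eigenfunction tends to $\chi$ as $\beta\to0$. By the resolvent identity and the limiting absorption principle, $\rho>0$ and $\Gamma>0$ persist for small $\beta$.

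Finally, let $V(t)=V_*+t\chi_0\chi$, where $\chi_0$ and $\chi$ are now the first two eigenfunctions for $V_*$. These are Schwartz functions. Assumption \ref{ass} holds for small $T$, and $\la\chi_0,\dot V\chi\ra=\int\chi_0^2\chi^2\,dx>0$.
\end{proof}

\subsection{Remarks on the scope of the results}

Theorem \ref{thm:main} requires $|g|\le g_0$ and a decaying potential, so it does not contain the result of \cite{BS} on trapped ground states. We have determined the order of the threshold in the setting of Theorem \ref{thm:break}, but not its constant. We also make no claim that the exponent $\alpha=1$ is optimal in case (A). A counterexample with $\frac12\le\alpha<1$ would have to violate (B), for instance through a resonance $E'+E''=2E$ that persists on a time interval.

\end{document}
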